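\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\gam{\gamma}
\def\Gam{\Gamma}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\eps{\varepsilon}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand\dotprod[2]{\langle #1 , #2 \rangle}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]

\begin{document}

\title{Quasicrystals from an integral equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lev and Olevskii found a measure on $\R$ with discrete closed support and
spectrum, whose support meets each arithmetic progression in a finite set.
We give a short proof of their theorem, in which the measure is obtained by
summing one geometric series.
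\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is Fourier quasicrystals on the line, that is,
temperate distributions $\mu$ such that $\mu$ and its Fourier transform are
both pure point measures:
\begin{equation}\label{mes}
\mu=\sum_{\lam\in\Lam}\mu(\lam)\,\delta_\lam,\qquad
\ft\mu=\sum_{s\in S}\ft\mu(s)\,\delta_s .
\end{equation}
Only non-zero masses are listed here. One calls $\Lam$ the support of $\mu$,
and $S$ its spectrum.

Poisson's formula gives such a measure with $\Lam=S=\Z$. Lev and Olevskii
showed that whenever $\Lam$ and $S$ are uniformly discrete, finitely many
arithmetic progressions cover $\Lam$ \cite{lo15}. They then showed that this
fails in a strong way for discrete closed sets.

\begin{thm}[\cite{lo16}]\label{thm1}
There exists a non-zero real measure $\mu$ on $\R$ of the form \eqref{mes}
with the following properties:
\begin{enumerate}
\item[(i)] both $\Lam$ and $S$ are discrete closed sets;
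\item[(ii)] every arithmetic progression meets $\Lam$ in a finite set.
\end{enumerate}
\end{thm}

Their proof is an induction based on the Matei--Meyer interpolation theorem
for model sets. Several other approaches are now known. Kolountzakis
\cite{kol} gave an elementary construction of a non-periodic measure, but
without property (ii). Meyer \cite{mey16}, following Guinand \cite{gui},
obtained explicit examples by applying Poisson's formula to radial functions
in $\R^3$. Kurasov and Sarnak \cite{ks} constructed positive examples from
stable polynomials, and deduced (ii) from a Diophantine theorem of Liardet (or
of Lech). Olevskii and Ulanovskii \cite{ou} derived measures of this kind from
the residue theorem, and checked in an example that the support contains no
full progression.

Two works are closer to ours. Kulikov, Nazarov and Sodin \cite{kns} proved,
through a frame inequality in Sobolev spaces, that any two sufficiently dense
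discrete sets carry a non-zero measure and its Fourier transform. Adve
\cite{adv} proved Fourier uniqueness for dense sets by splitting a function
into wave packets, replacing each packet by a discrete measure using
quadrature of high order, and iterating on the error.

We take from these papers the principle that density alone is enough, and the
idea of iterating on a quadrature error. Our observation is that, with the
right norm, ordinary Riemann sums will do. The only estimate needed is
$|e^{ia}-e^{ib}|\le|a-b|$, and the result is the following.

\begin{thm}\label{thm2}
Let $E\subset\R\setminus\{0\}$ be a discrete closed set such that $E=-E$ and
\begin{equation}\label{dense}
q:=2\pi\int_\R(1+|x|)\dist(x,E)\,dx<1 .
\end{equation}
Then there is a real measure $\mu$, supported in $E\cup\{0\}$, with
$\mu(0)=1$ and $\ft\mu=-\mu$.
\end{thm}

Theorem~\ref{thm2} is proved in Section~\ref{sec:con}, and Theorem~\ref{thm1}
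follows from it in Section~\ref{sec:ap}. The argument uses no summation
formula, lattice, complex analysis or interpolation theory.

\subsection*{Remarks} \quad

1. In our example $S=\Lam$, so (ii) holds for the spectrum too. The set $\Lam$
is infinite, since a finitely supported measure has a continuous Fourier
transform. Hence finitely many progressions cover neither $\Lam$ nor $S$.

2. It is remarked in \cite{lo16} that the measure found there and its Fourier
transform are translation-bounded. This is not part of Theorem~\ref{thm1}, but
we recover it as well, by a separate argument in Section~\ref{sec:tb}.

\section{Notation}

A set is discrete and closed if its bounded subsets are finite. Measures are
locally finite and are assumed to be temperate distributions. We write
$\mu(\lam)$ for the mass at $\lam$. A measure is translation-bounded if its
total variation on intervals of length $1$ is bounded.

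We put $\ft f(t)=\int f(x)\,e^{-2\pi i\dotprod{t}{x}}dx$, and
$\dotprod{\ft\alpha}{f}=\dotprod{\alpha}{\ft f}$ for a temperate distribution
$\alpha$ and a Schwartz function $f$. In particular $\ft\delta_0=1$. By the
inversion formula, transforming an even distribution twice gives it back.

\section{The construction}\label{sec:con}

\subsection{}
Let $E$ be as in Theorem~\ref{thm2}, and let $p(x)$ be the point of $E$
nearest to $x$. Outside a countable set, which we ignore, this point is unique
and $p(-x)=-p(x)$. Also $|x-p(x)|<1$, since otherwise the integral in
\eqref{dense} would be at least $1$.

Let $X$ be the Banach space of real, even, continuous functions on $\R$ with
finite norm $\|u\|=\sup_x|u(x)|/(1+|x|)$. For $u\in X$ define
\[
(Tu)(t)=\int_\R u(x)\big(e^{-2\pi itx}-e^{-2\pi itp(x)}\big)\,dx .
\]
The bracket is at most $2\pi|t|\dist(x,E)$ in modulus. So the integral
converges absolutely, depends continuously on $t$, and satisfies
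\begin{equation}\label{est}
|(Tu)(t)|\le q\,\|u\|\,|t| .
\end{equation}
As $u$ is even and $p$ is odd, the sine terms integrate to zero, and $Tu$ is
real and even. Thus $T$ is an operator on $X$ of norm at most $q<1$, and the
function $u:=1+T1+T^21+\cdots$ in $X$ solves the equation
\begin{equation}\label{eq}
u=1+Tu .
\end{equation}

\subsection{}
Now move the mass of $u(x)\,dx$ to the nearest points of $E$. This gives
\[
\nu=\sum_{\lam\in E}\nu(\lam)\,\delta_\lam,\qquad
\nu(\lam)=\int_{\{p(x)=\lam\}}u(x)\,dx .
\]
The measure $\nu$ is real and even. It is temperate, because its total
variation on $[-R,R]$ is at most $\int_{-R-1}^{R+1}|u|=O(R^2)$. For a Schwartz
function $f$ we have
\[
\dotprod{\ft u-\ft\nu}{f}
=\int_\R u(x)\big(\ft f(x)-\ft f(p(x))\big)\,dx
=\int_\R (Tu)(t)\,f(t)\,dt ,
\]
where Fubini's theorem applies by the bound that gave \eqref{est}. Together
with \eqref{eq}, this says that $\ft u-\ft\nu=u-1$. Hence the measure
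$\mu:=\delta_0-\nu$ satisfies
\[
\ft\mu=1-\ft\nu=u-\ft u .
\]
Both $\mu$ and $u$ are even, so one more Fourier transform gives
\[
\mu=\ft u-u=-\ft\mu .
\]
Finally, $\mu(0)=1$ because $0\notin E$. Theorem~\ref{thm2} is proved. \qed

\section{Arithmetic progressions}\label{sec:ap}

For $m=1,2,3,\dots$ divide $[m-1,m]$ into $100m^3$ equal intervals. Going from
left to right, choose in each of these intervals a point outside the
(countable) rational span of the points chosen before. We get positive numbers
$\lam_1,\lam_2,\dots$ which are linearly independent over $\Q$. The set
$E=\{\pm\lam_n\}$ is discrete and closed, and
\[
q\le 4\pi\sum_{m=1}^\infty\frac{2m}{100m^3}=\frac{\pi^3}{75}<1 .
\]
Theorem~\ref{thm2} provides a non-zero real measure with
$\Lam=S\subset E\cup\{0\}$, so (i) holds.

If $a,b,c$ are distinct points of an arithmetic progression, then
$(c-a)/(b-a)$ is rational. By independence, a progression therefore contains
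at most two of the points $\lam_n$, and at most two of the points $-\lam_n$.
So it meets $\Lam$ in at most five points. This gives (ii), and the proof of
Theorem~\ref{thm1} is complete. \qed

\section{Translation-bounded measures}\label{sec:tb}

This section is a complement, and is not needed for Theorem~\ref{thm1}.

\begin{thm}\label{thm3}
There is a translation-bounded measure $\mu$, with $\ft\mu=\mu$, which has all
the properties stated in Theorem~\ref{thm1}.
\end{thm}

Here we keep the plan of \cite{lo16}: we take Meyer's cut-and-project measure
\cite{mey70}, make its weight vanish on a suitable discrete set, and use that
progressions lift to lines. By passing to a lattice in $\R^3$ we can make this
set well separated. The weight then comes from a geometric series, which is a
simple case of the iteration used for sparse sets in \cite{adv}. Below, $c$
and $C$ denote positive constants independent of the parameter $R$.

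\subsection{}
Let $\theta=2^{1/3}$. Rotate $\Z^3$ so that the vector $(1,\theta,\theta^2)$
points along the first axis. We obtain a self-dual lattice $\Gam$, whose
points we write as $\gam=(x,y)\in\R\times\R^2$. The map $\gam\mapsto x$ is
injective on $\Gam$, since $1,\theta,\theta^2$ are independent over $\Q$.
Moreover,
\begin{equation}\label{dio}
|\gam|\,|y|^2\ge c\qquad(\gam\in\Gam,\ \gam\ne0).
\end{equation}
Indeed, let $\gam$ come from $k=(k_0,k_1,k_2)\in\Z^3$, and put
$L(\zeta)=k_2+k_1\zeta+k_0\zeta^2$ and $\omega=e^{2\pi i/3}$. Then
$L(\theta)\,|L(\omega\theta)|^2$ is the norm of the algebraic integer
$L(\theta)\neq0$, so it is a non-zero integer. We have
$|L(\theta)|\le C|\gam|$. Also $|L(\omega\theta)|\le C|y|$, because
$L(\omega\theta)$ is a linear form in $k$ that vanishes at
$(1,\theta,\theta^2)$. This proves \eqref{dio}.

For $R\ge2$ consider the symmetric set
\[
Z=\{y:\ (x,y)\in\Gam,\ |y|\ge R,\ |x|\le|y|^{3/2}\}.
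\]
It has at most $Ct^{7/2}$ points in the disc $|y|\le t$, and so
\[
\eps(R):=\sum_{z\in Z}|z|^{-4}\to0\qquad(R\to\infty).
\]
If $z,z'\in Z$ and $0<|z-z'|\le1$, then the corresponding lattice points are
within $C|z|^{3/2}$ of each other, and \eqref{dio} gives
$|z-z'|\ge c|z|^{-3/4}$. Hence, for a fixed $0<c_0<1$, the disc of radius
$r(z)=c_0|z|^{-3/4}$ about $z$ contains no other point of $Z$.

\begin{lem}\label{lem:phi}
For large $R$ there is a real continuous function $\varphi$ on $\R^2$ which
vanishes on $Z$, and satisfies $\varphi(y)=O(|y|^{-12})$, $\ft\varphi=\varphi$
and $\varphi(0)\ne0$.
\end{lem}

\begin{proof}
Fix a smooth even $\psi\ge0$, supported in the unit disc, with $\psi(0)=1$,
and put $\psi_z(y)=\psi((y-z)/r(z))$. Since $r(z)<1$,
\[
|\ft{\psi_z}(w)|\le C\,(1+r(z)|w|)^{-16}\le C\,|z|^{12}(1+|w|)^{-16}.
\]
Let $Y$ be the Banach space of real, even, continuous functions on $\R^2$ with
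finite norm $\|v\|=\sup_y(1+|y|)^{16}|v(y)|$. For $v\in Y$ put
$Pv=\sum_{z\in Z}v(z)\psi_z$. This function is real, even, continuous and
$O(|y|^{-12})$. It equals $v$ on $Z$ and vanishes at $0$. By the estimate
above,
\[
\|\ft{Pv}\|\le C\eps(R)\,\|v\| .
\]
So for large $R$ the equation $v=\ft\psi-\ft{Pv}$ has a solution $v\in Y$, and
$v\to\ft\psi$ in $Y$ as $R\to\infty$. The function $g=\psi-Pv$ is even and
$\ft g=v$. Hence $\varphi:=g+v$ is its own Fourier transform. It has the
required decay, and it vanishes on $Z$. Lastly,
$\varphi(0)=1+v(0)\to1+\int\psi>0$.
\end{proof}

\subsection{}
With $R$ and $\varphi$ as in Lemma~\ref{lem:phi}, define
\[
\mu=\sum_{(x,y)\in\Gam}\varphi(y)\,\delta_x .
\]
This measure is real, and $\mu(0)=\varphi(0)\ne0$. It is translation-bounded,
because $\varphi(y)=O(|y|^{-12})$ and the number of points of $\Gam$ in a unit
cube is bounded.

Poisson's formula $\sum_\Gam F=\sum_\Gam\ft F$ holds whenever $F$ and $\ft F$
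are continuous and $O(|\cdot|^{-4})$ on $\R^3$ \cite[Chapter VII, \S2]{sw}.
Taking $F(x,y)=f(x)\varphi(y)$, where $f$ is a Schwartz function, we get
$\dotprod{\mu}{f}=\dotprod{\mu}{\ft f}$. Thus $\ft\mu=\mu$.

Since $\varphi$ vanishes on $Z$, each $x\in\Lam$ comes from a lattice point
$(x,y)$ with
\begin{equation}\label{reg}
|y|<\max\{R,\,|x|^{2/3}\},
\end{equation}
and (i) follows. Suppose next that a progression contains two distinct points
$x_0,x_1\in\Lam$, coming from $\gam_0,\gam_1\in\Gam$. Any other point of
$\Lam$ in this progression is $x_0+t(x_1-x_0)$ with $t\in\Q$. Clearing the
denominator of $t$ and using injectivity, we see that it comes from
$\gam_0+t(\gam_1-\gam_0)$. By \eqref{dio}, the points $\gam_0$ and $\gam_1$
have different $y$-components. So the left side of \eqref{reg} grows linearly
in $|t|$, while the right side is $O(|t|^{2/3})$. Therefore $t$ is bounded.
This gives (ii), and proves Theorem~\ref{thm3}. \qed

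\section{Remarks}

\subsection{}
The identity $\ft\mu=-\mu$ in Section~\ref{sec:con} amounts to the summation
formula
\[
f(0)+\ft f(0)=\sum_{\lam\in E}\nu(\lam)\big(f(\lam)+\ft f(\lam)\big)
\]
for Schwartz functions $f$. If $u$ is replaced by $1$, the right side becomes
a Riemann sum for $\int(f+\ft f)$, which is equal to the left side. Equation
\eqref{eq} adjusts the weights so that this Riemann sum is exact.

\subsection{}
Condition \eqref{dense} was chosen for simplicity and is far from sharp. It
allows gaps of order $|x|^{-2-\delta}$, whereas gaps of size $a/|x|$ with
$a<1/2$ are enough for the existence result in \cite{kns}. Nor does our method
give the positivity or the uniformly discrete support obtained in \cite{ks}.

\end{document}
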